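# A short proof that arbitrarily many hyperbolic 4-manifolds share a fundamental polyhedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanšić proved that arbitrarily many non-homeomorphic non-compact hyperbolic 4-manifolds of finite volume can share a fundamental polyhedron. We give a short proof. Our groups all have the same orbit of one point, and hence the same Dirichlet polyhedron. They differ by local changes, each of which removes exactly four cusps. A variant gives such families at every possible volume.

## 1. Introduction

We prove the following theorem, which contains Theorem A of Ivanšić [I].

**Theorem 1.** *For every $m\ge1$ there is a finite-sided convex polyhedron of finite volume in $\mathbb H^4$ that is a Dirichlet fundamental polyhedron for $m$ pairwise non-homeomorphic, complete, non-compact, orientable hyperbolic 4-manifolds.*

### Previous work

In dimension 3, manifolds sharing a fundamental polyhedron were constructed by Wielenberg [W], Vesnin [V2] and Apanasov–Gutsul [AG].

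In dimension 4, Ivanšić [I] gives two side-pairings of a polyhedron with 36 facets. He checks the cycles of its 168 two-dimensional faces, 216 edges, 48 finite vertices and 36 ideal vertices with the help of diagrams. He then chains copies of the polyhedron together and counts ends. Ratcliffe and Tschantz [RT] found 1171 manifolds that share the ideal 24-cell.

There are other proofs that arbitrarily many manifolds have the same *volume*. Zimmermann's covering argument [Z], combined with Lubotzky's manifolds of large first Betti number [L], works in all dimensions at least 3, as explained in [E]. Superexponentially large families are given in [BGLM] and [KM]. These results do not by themselves provide a common convex fundamental polyhedron.

### What is new

The proof below checks no side-pairings or face cycles. It uses no rigidity theorem, no arithmetic, and no previously constructed manifold. The new ingredient is a periodic four-colouring of a right-angled polyhedron that can be altered one facet at a time. The effect of each alteration on the number of ends is read off from three subspaces of $\mathbb F_2^4$. The proof occupies Sections 2–4.

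Section 5, which is not needed for Theorem 1, refines it as follows.

**Theorem 2.** *For every $n\ge1$, Theorem 1 holds for $m=\lceil n/2\rceil$ with a polyhedron of volume $4\pi^2n/3$.*

By the Gauss–Bonnet formula, these are all the possible volumes. Ivanšić's construction covers even $n$. Theorem 2 contains his Theorem B, and it recovers the volume spectrum determined in [RT].

Several ideas are borrowed. Colourings are due to Vesnin [V1] and Davis–Januszkiewicz [DJ]. Their use for cusped manifolds, including the formula for the number of cusps, is described in [KS] and [FKS]; we reprove what we need. Taking sixteen chambers around a vertex as a fundamental domain follows [RT], whose polyhedron is ours when the box $B$ below is the unit cube. The idea of counting ends and, up to similarity, the lattice of spheres come from [I].

### Standard facts used

**Reflection groups** ([VS, Ch. 5], [R, §7.1]). Let $R\subset\mathbb H^4$ be a finite-sided convex polyhedron whose dihedral angles are all right angles. The reflections $r_F$ in its facets generate a discrete group $W$. Its defining relations are $r_F^2=1$, and $r_Fr_G=r_Gr_F$ for adjacent facets $F,G$. Every $W$-orbit meets $R$ exactly once. The stabilizer $W_X$ of a point $X\in R$ is generated by the reflections in the facets containing $X$.

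**Dirichlet polyhedra** ([R, §§6.6–6.8]). Let a discrete group $\Gamma$ of isometries act freely on $\mathbb H^4$, and let $o\in\mathbb H^4$. Then
$$\{X:\operatorname{dist}(X,o)\le\operatorname{dist}(X,Y)\text{ for all }Y\in\Gamma o\}$$
is a convex fundamental polyhedron for $\Gamma$. Its facets are paired by elements of $\Gamma$, and gluing them gives $\mathbb H^4/\Gamma$.

## 2. A right-angled polyhedron over a box

Use the model $\mathbb H^4=\{(u,t):u=(x,y,z)\in\mathbb R^3,\ t>0\}$, and let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$. Call a point of $\mathbb Z^3$ *even* or *odd* according to the parity of its coordinate sum. For a box $B=[0,l_1]\times[0,l_2]\times[0,l_3]$ with positive integer sides, put
$$R=\{(u,t):u\in B,\ \ |u-p|^2+t^2\ge1\text{ for all even }p\in B\}.$$
This is a convex polyhedron. Its facets are six vertical *walls* and, for each even $p\in B$, a piece $S_p$ of the unit hemisphere centred at $p$. Facets are subsets of $\mathbb H^4$, so two facets that touch only at infinity are disjoint.

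Distinct even points are at distance $\sqrt2$ or at least $2$. A lattice point is at distance $0$ or at least $1$ from the plane of a wall. Hence any two facets are orthogonal or disjoint, and:

> $(*)$ Distinct facets $S_p,S_{p'}$ are disjoint if $p\equiv p'\pmod 2$. A wall is disjoint from $S_p$ unless its plane contains $p$.

**Lemma 3.** *The ideal points of $R$ are $\infty$ and the odd points of $B$. The facets incident to an odd point $q\in B$ are the walls whose planes contain $q$ and the $S_p$ with $|p-q|=1$.*

*Proof.* Let $u\ne\infty$ be an ideal point. Then $u\in B$, and $|u-p|\ge1$ for all even $p\in B$. Choose a unit lattice cube in $B$ containing $u$, and let $q$ be its vertex nearest to $u$. Since $|u-q|\le\sqrt3/2<1$, the point $q$ is odd.

Let $s=\max_i|u_i-q_i|\le\frac12$. Let $p$ be the vertex of the cube adjacent to $q$ in a direction attaining this maximum. Then $p$ is even, so
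$$1\le|u-p|^2\le(1-s)^2+2s^2=1-s(2-3s).$$
This forces $s=0$, so $u=q$.

Conversely, the whole vertical line over an odd point $q\in B$ lies in $R$. If $p\in B$ is even and $|p-q|=1$, then $p$ is a nearest even point to $q$, and hence to every point of $[p,q]$. So the arc of the hemisphere over $[p,q)$ lies in $R$, and $S_p$ is incident to $q$. No other hemisphere passes through $q$. ∎

Thus $R$ has finitely many facets and finitely many ideal points. It is therefore the union of a compact set and disjoint horoball neighbourhoods $U_v$ of its ideal vertices $v$. Each $U_v$ is the product of a compact convex cross-section with $[0,\infty)$, and it meets exactly the facets incident to $v$. In particular, $R$ is non-compact and has finite volume.

## 3. All colourings give the same Dirichlet polyhedron

Let $W$ be the reflection group of $R$. The point $o=((0,0,0),1)$ lies on exactly four facets: $S_0$ and the walls $x=0$, $y=0$, $z=0$. Its stabilizer is $K=W_o\cong(\mathbb Z/2)^4$. Define
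$$D=\{X:\operatorname{dist}(X,o)\le\operatorname{dist}(X,Y)\text{ for all }Y\in Wo\}.$$

We claim that $D=KR$. Let $X\in\operatorname{int}R$. Any $Y\in Wo$ other than $o$ lies outside $R$, so the hyperplane of some facet strictly separates $Y$ from $X$. Reflecting $Y$ in this hyperplane brings it closer to $X$. Hence $o$ is the unique point of $Wo$ nearest to $X$.

By symmetry, $wo$ is the unique nearest orbit point throughout $\operatorname{int}(wR)$. So $D$ contains $\operatorname{int}(wR)$ when $w\in K$ and misses it otherwise. Since $D$ is closed and convex, the claim follows. Being a convex union of sixteen copies of $R$, the polyhedron $D$ is finite-sided and has finite volume.

Let $V$ be the $\mathbb F_2$-vector space with basis $a,b,c,d$. A *colouring* is a map $\lambda$ from the facets of $R$ to $V$ such that the facets through any point of $R$ have linearly independent colours. There is no condition at ideal vertices.

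By the presentation of $W$, the rule $r_F\mapsto\lambda(F)$ defines a homomorphism $\lambda:W\to V$. Put
$$\Gamma=\ker\lambda,\qquad M_\lambda=\mathbb H^4/\Gamma .$$
For an ideal vertex $v$, let $V_v$ be the span of the colours of the facets incident to $v$.

**Proposition 4.** *For every colouring $\lambda$, the quotient $M_\lambda$ is a complete hyperbolic manifold with Dirichlet polyhedron $D$. Its number of ends is*
$$\sum_v\,[V:V_v],$$
*where $v$ runs over the ideal vertices of $R$. It is orientable if every colour is a sum of an odd number of basis vectors.*

*Proof.* For $X\in R$, the group $W_X$ is generated by commuting reflections with independent colours. So $\lambda$ is injective on $W_X$. Every point stabilizer in $W$ is conjugate to such a $W_X$, and $\Gamma$ is normal. Hence $\Gamma$ acts freely.

In particular, $\lambda$ maps $K$ isomorphically onto $V$. Therefore $W=\Gamma K$, and
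$$\Gamma o=Wo .$$
So the Dirichlet polyhedron of $\Gamma$ at $o$ is $D$, whatever the colouring.

The tiling of $\mathbb H^4$ by the $wR$ descends to a tiling of $M_\lambda$ by copies $R_g$ of $R$, indexed by $g\in V$. The facet $F$ of $R_g$ is glued by the identity to the facet $F$ of $R_{g+\lambda(F)}$. Thus the sixteen copies of $U_v$ assemble into one connected piece for each coset of $V_v$. Each piece is the product of a compact connected space with $[0,\infty)$, and the complement of all the pieces is relatively compact. This gives the number of ends.

Finally, if every colour is a sum of an odd number of basis vectors, then no odd number of colours can sum to zero. So every element of $\Gamma$ is a product of an even number of reflections. ∎

## 4. Proof of Theorem 1

Take $B=[0,2m]^3$, and define $\lambda_0$ by this table.

| colour | facets $S_p$ with $p \bmod 2$ equal to | walls |
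|---|---|---|
| $a$ | $(0,1,1)$ | $z=0,\ z=2m$ |
| $b$ | $(1,0,1)$ | $x=0,\ x=2m$ |
| $c$ | $(1,1,0)$ | $y=0,\ y=2m$ |
| $d$ | $(0,0,0)$ | none |

By $(*)$, the facets in each row are pairwise disjoint.

Put $p_j=(2j,2j,2j)$. For $0\le k<m$, obtain $\lambda_k$ from $\lambda_0$ by changing the colour of $S_{p_1},\dots,S_{p_k}$ from $d$ to
$$d'=a+b+d .$$
The facets through a point of $R$ come from different rows. Their colours are therefore distinct members of one of the bases $\{a,b,c,d\}$ and $\{a,b,c,d'\}$. So each $\lambda_k$ is a colouring. By Proposition 4, the $m$ manifolds $M_{\lambda_k}$ are complete, non-compact and orientable, and they share the polyhedron $D$.

It remains to compare their numbers of ends. Passing from $\lambda_0$ to $\lambda_k$ can affect $V_q$ only at the $6k$ distinct ideal vertices $q=p_j\pm e_i$, where $1\le j\le k$. Such a point $q$ is interior to $B$, so its incident facets are the six facets $S_{q\pm e_1},S_{q\pm e_2},S_{q\pm e_3}$. Under $\lambda_0$ they carry three colours, each twice. Under $\lambda_k$, exactly one of the two colours $d$ becomes $d'$. Thus $V_q$ changes by adjoining $d'$:

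| $q$ | $V_q$ for $\lambda_0$ | $V_q$ for $\lambda_k$ |
|---|---|---|
| $p_j\pm e_1$ | $\langle b,c,d\rangle$ | $V$ |
| $p_j\pm e_2$ | $\langle a,c,d\rangle$ | $V$ |
| $p_j\pm e_3$ | $\langle a,b,d\rangle$ | $\langle a,b,d\rangle$ |

So exactly $4k$ of the indices $[V:V_q]$ drop from $2$ to $1$, and the others do not change. Hence $M_{\lambda_k}$ has exactly $4k$ fewer ends than $M_{\lambda_0}$. The $m$ manifolds are therefore pairwise non-homeomorphic. ∎

## 5. Every volume: proof of Theorem 2

Take $B=[0,1]^2\times[0,n]$.

**The volume.** Put $\rho=|u|^2+t^2$. The map $(u,t)\mapsto\xi=(2u,\rho-1)/(\rho+1)$ is the standard isometry onto the Klein model. For $n=1$, it turns the ten inequalities defining $R$ into
$$\xi_i\ge0\quad(1\le i\le4),\qquad \xi_i+\xi_j\le1\quad(1\le i<j\le4).$$
So for $n=1$, the polyhedron $D$ is the regular ideal 24-cell $\{|\xi_i|+|\xi_j|\le1\text{ for }i<j\}$. Its volume is $4\pi^2/3$ [RT].

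For general $n$, the planes $z=1,\dots,n-1$ cut $R$ into $n$ pieces. Consecutive pieces are mirror images, and the first is the polyhedron for $n=1$. Hence $\operatorname{vol}D=4\pi^2n/3$.

**The colourings.** Keep $d'=a+b+d$, and colour as follows.

| colour | facets |
|---|---|
| $a$ | the wall $y=0$; the $S_{(1,1,j)}$, $j$ even |
| $b$ | the wall $z=0$; the $S_{(0,1,j)}$, $j$ odd; the wall $z=n$ if $n$ is even |
| $c$ | the wall $x=1$; the $S_{(0,0,j)}$, $j$ even |
| $d$ or $d'$ | the wall $y=1$ (colour $d$); the wall $x=0$ (colour $d'$); the $S_{(1,0,j)}$, $j$ odd |

Give the facet $S_{(1,0,j)}$ with the largest $j$ the colour $d$. Choose freely between $d$ and $d'$ for the other $S_{(1,0,j)}$. If $n$ is odd, give the wall $z=n$ the colour $a+b+c$.

We first check independence among the facets in the table. By $(*)$, the only two facets in one row that meet are the walls $x=0$ and $y=1$. Any other facet in the table meeting both has colour $b$, and $b,d,d'$ are independent. At all other points, the colours are distinct members of one of the bases $\{a,b,c,d\}$ and $\{a,b,c,d'\}$.

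Now let $n$ be odd, and consider a point of the wall $z=n$. If it has $x=1$, the colours of the other facets through it lie in $\langle a,c,d\rangle$. Otherwise they lie in $\langle a,b,d\rangle$. Neither subspace contains $a+b+c$.

So every choice is a colouring, and it gives an orientable manifold with Dirichlet polyhedron $D$.

**The ends.** There are $2n+3$ ideal vertices: $\infty$, and two at each height $j=0,\dots,n$. The walls at $\infty$ include the colours $a,b,c,d$. By Lemma 3, the incident colours elsewhere include:

- $a,b,c,d'$ at $(0,0,j)$, $j$ odd;
- $a,b,c,d$ at $(1,1,j)$, $j$ odd;
- $a,c,d,d'$ at $(0,1,j)$, $j$ even;
- $a,b,c$ and one of $d,d'$ at $(1,0,0)$, and also at $(1,0,n)$ if $n$ is even.

At all these vertices $V_v=V$.

There remain the $\lceil n/2\rceil-1$ vertices $(1,0,j)$ with $j$ even and $0<j<n$. At such a vertex, $V_v$ is spanned by $a$, $c$ and the colours of $S_{(1,0,j-1)}$ and $S_{(1,0,j+1)}$. Its index is $2$ if the last two colours agree, and $1$ otherwise.

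We can make them agree at any prescribed set of these vertices. So we obtain manifolds with $2n+3+k$ ends for every $k$ with $0\le k<\lceil n/2\rceil$. ∎

**Remark.** Taking $d'=a+d$ instead leaves the independence check unchanged. The resulting manifold is non-orientable, because $\Gamma$ contains the product of the reflections in the three walls $y=0$, $y=1$ and $x=0$. So $D$ is fundamental for at least $\lceil n/2\rceil+1$ manifolds in all. For even $n$, this matches the number obtained in [I] at the same volume.
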